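# Reconstruction of module categories without generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stroiński and Zorman reconstruct a module category from a lax module monad, provided that it has enough projectives and an internally projective generator. We remove both assumptions. Every Grothendieck module category on which the action is by exact functors is opposite to the Eilenberg–Moore category of a lax module monad for the action on the *other* side. For locally finite module categories this refines to a classification by pseudocompact monads. It gives a form of Ostrik's theorem for arbitrary multitensor categories, and a description by Hopf trimodule algebras for arbitrary bialgebras. We also prove that the change of side is unavoidable: over a finite multiring category, lax module monads on the original side reconstruct all finite biexact module categories if and only if the category is rigid.

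## 1. Introduction

A module category over a monoidal category $\mathcal C$ is easiest to study once it has been written as the category of modules over some structure on $\mathcal C$. For finite tensor categories an algebra object always suffices [Os, EO, DSPS]. This remains true when only the projective objects have duals [DS], but it fails for general $\mathcal C$ [DSPS, Example 2.20]. The most general reconstruction theorem known to us is due to Stroiński and Zorman, who replace algebra objects by lax module monads; see also [Zo, §8.3].

**Theorem A** ([SZ, Theorem 5.1]). *Let $\mathcal C$ be an abelian monoidal category and $\mathcal M$ an abelian $\mathcal C$-module category, both with enough projectives. Suppose that $X\in\mathcal M$ has the following properties:*

1. *$-\triangleright X$ has a right adjoint $\lfloor X,-\rfloor$;*
2. *$P\triangleright X$ is projective whenever $P$ is;*
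3. *every projective object of $\mathcal M$ is a summand of some $P\triangleright X$ with $P$ projective.*

*Then $\mathcal M\simeq\mathbf{EM}(\lfloor X,-\triangleright X\rfloor)$ as module categories.*

An object satisfying (2) and (3) is called a *$\mathcal C$-projective $\mathcal C$-generator*. Locally finite categories are treated in [SZ] by the dual theorem, which concerns injectives and comonads. Two kinds of assumptions remain:

1. There must be enough projectives. In the dual form, $-\triangleright X$ must have a left adjoint, which already excludes the fiber functor of every infinite-dimensional Hopf algebra.
2. The generator $X$ must exist. This can fail even over a two-dimensional bialgebra, see Example 6.1.

The aim of this article is to remove both. The starting point is that a lax *right* module structure on a monad $T$ makes $\mathbf{EM}(T)^{\mathrm{op}}$ a *left* module category, with $V$ acting by the internal hom $[V,-]$. For this construction, any injective cogenerator can take the place of $X$.

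**Theorem 1** (Theorems 3.4 and 3.6). *Let $\mathcal C$ be a Grothendieck monoidal category and $\mathcal M$ a Grothendieck $\mathcal C$-module category, with $\otimes$ and $\triangleright$ cocontinuous in each variable. Assume that the objects of some generating set of $\mathcal C$ act by exact functors. Then there is a right exact lax right module monad $T$ on $\mathcal C$ such that*
$$\mathcal M\simeq\mathbf{EM}(T)^{\mathrm{op}}$$
*as left module categories. The same holds for finite abelian categories with right exact $\otimes$ and $\triangleright$.*

In the finite case we obtain a bijection with Morita classes of monads. In the locally finite case the monad can be made finitary, at the price of a topology on its Kleisli category. The terms used below are defined in Section 4.

**Theorem 2** (Theorem 4.4). *Let $\mathcal C$ be an essentially small abelian monoidal category with right exact tensor product. There is a bijection between*

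- *equivalence classes of pairs $(\mathcal M,\omega)$, where $\mathcal M$ is a locally finite module category on which $\mathcal C$ acts by exact functors, and $\omega\colon\mathcal M\to\mathbf{vec}$ is an exact faithful functor;*
- *isomorphism classes of saturated pseudocompact monads $T$ on $\mathbf{Ind}(\mathcal C)$.*

*The category $\mathcal M$ is opposite to the category of admissible $T$-modules.*

The functor $\omega$ need not respect the action, so one always exists. In the rigid case the monad is given by an algebra object. This removes all hypotheses on $X$ from the reconstruction problem for tensor categories considered in [SZ, §5.2].

**Theorem 3** (Theorem 4.6). *Every locally finite biexact module category over a multitensor category $\mathcal C$ is equivalent to the category of admissible modules over a pseudocompact algebra in $\mathbf{Ind}(\mathcal C)$.*

Likewise, for any bialgebra $B$, every locally finite biexact module category over the finite-dimensional $B$-comodules comes from a Hopf trimodule algebra (Corollary 4.7).

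It is natural to ask whether the conclusion of Theorem A itself, without the change of side, holds for all module categories. Our next result shows that it does so only when algebra objects already suffice.

**Theorem 4** (Theorem 5.6). *For a finite multiring category $\mathcal C$, the following are equivalent:*

1. *$\mathcal C$ is rigid;*
2. *every finite biexact module category is the category of modules over an algebra in $\mathcal C$;*
3. *every finite biexact module category has a $\mathcal C$-projective $\mathcal C$-generator;*
4. *every finite biexact module category is the Eilenberg–Moore category of a lax left module monad on $\mathcal C$, with the action extended from the Kleisli category.*

In (4) the monad need not be right exact. There is also a locally finite version (Theorem 5.4). It implies that the comonadic reconstruction of [SZ] covers all locally finite biexact module categories over $B$-comodules exactly when $B$ is a finite-dimensional Hopf algebra.

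For tensor products that are merely right exact, Theorem 5.8 is a converse to the results of [DS] on generators. In that generality we need projective objects to be flat, and we do not know whether the existence of generators alone forces this. The exactness assumption in Theorem 1 cannot be deleted, see Example 6.2.

Several ideas below have older sources.

- Dualizing into a cogenerator goes back to Kock [Ko1] and Paré [Pa]. The case of Theorem 1 without a monoidal action is known, see [Ob, PS].
- For $\mathcal C=\mathbf{vec}$, Theorem 2 is the theorem of Gabriel and Takeuchi [Ga, Ta], on which our proof relies.
- Describing a cyclic module category by a monoid in Tambara modules is due to Stroiński [St]. The categories $\mathcal A$ of Section 4 are topologized versions of such monoids.
- That $\mathcal C$ has duals when all lax module endofunctors are strong is observed in [SZ, §9.1]. Our contribution in Section 5 is to build a non-reconstructible module category from a functor that is not strong.

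Section 2 collects preliminaries. Section 3 proves Theorem 1, and Section 4 proves Theorems 2 and 3. Section 5 contains Theorem 4 and its variants, and Section 6 contains examples.

## 2. Preliminaries

### 2.1. Monoidal and module categories

Fix a field $\Bbbk$. All categories and functors are $\Bbbk$-linear, and associativity constraints are suppressed. Module categories are left module categories unless stated otherwise. The *mirror image* of a statement is obtained by reversing the tensor product. Our conventions for duals give adjunctions $V\otimes-\dashv V^\vee\otimes-$ and $-\otimes V\dashv-\otimes{}^\vee V$, where ${}^\vee V$ is the left dual.

A *multiring category* is a locally finite abelian monoidal category with biexact tensor product. A *multitensor category* is a rigid multiring category. In a *finite* or *locally finite* module category, the action is assumed right exact in each variable. We call the module category *biexact* if the action is exact in each variable. Actions are extended to ind-completions by filtered colimits.

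A lax module functor has structure maps $V\triangleright F(M)\to F(V\triangleright M)$. A *lax right module monad* on a monoidal category $\mathcal V$ is a monad $T$ with coherent maps
$$t_{W,V}\colon T(W)\otimes V\to T(W\otimes V),$$
such that its unit and multiplication are module transformations. We use the following standard facts, see [Ke] and [SZ, §§2.1, 3.1, 9.1].

**Proposition 2.1.**

1. *The right adjoint $R$ of a strong module functor $L$ is lax, and $LR$ is a lax module comonad.*
2. *The comodules over a lax module comonad $K$ form a module category, with coaction $V\triangleright Y\to V\triangleright KY\to K(V\triangleright Y)$. For $K=LR$ as in (1), the comparison functor is a strong module functor.*
3. *The strong module functors $\mathcal V\to\mathcal M$ are, up to isomorphism, the functors $-\triangleright X$. If $-\otimes W$ has a right adjoint whose lax structure is strong, then $W$ has a left dual.*
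4. *The structure maps of a lax module functor are invertible whenever $V$ has a left dual.*

### 2.2. Beck's monadicity theorem

**Theorem 2.2.** *Consider functors between abelian categories.*

1. *An exact right adjoint that reflects zero objects is monadic.*
2. *A comonadic functor $L$ is faithful. If $Le$ is a split epimorphism for some $e\colon E\to Q$, then $L(\ker e)\to LE$ is a split monomorphism.*

Both parts are instances of Beck's theorem. For (2), note that $\ker e$ is the equalizer of $(1,0),(1,e)\colon E\rightrightarrows E\oplus Q$. If $s$ is a section of $Le$, then $(1,-s)$ makes this pair $L$-split.

**Definition 2.3.** A $\mathcal V$-module category $\mathcal M$ is *monadic over $\mathcal V$* if $-\triangleright X$ has a monadic right adjoint for some $X\in\mathcal M$. It is *comonadic over $\mathcal V$* if some $-\triangleright X$ has a comonadic left adjoint.

By Proposition 2.1, being monadic means that $\mathcal M\simeq\mathbf{EM}(T)$ for a lax module monad $T$, in such a way that the free functor is a strong module functor. This is the conclusion of Theorem A, and the property in Theorem 4(4).

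### 2.3. Locally finite categories

A *pseudocompact vector space* is a cofiltered limit of finite-dimensional discrete spaces. Such spaces form a category dual to $\mathbf{Vec}$. Hence continuous linear maps between them have closed images, and the surjective ones are quotient maps. A pseudocompact space with a jointly continuous algebra structure is dual to a coalgebra, so it is the limit of its quotients by open ideals. For such an algebra $A$, let $A\text{-mod}$ denote the category of finite-dimensional continuous left modules.

**Theorem 2.4** ([Ta]; see also [EGNO, §§1.9–1.10]). *A locally finite abelian category $\mathcal M$ admits an exact faithful functor $\omega\colon\mathcal M\to\mathbf{vec}$. For any such $\omega$:*

1. *$\omega$ lifts to an equivalence $\mathcal M\simeq\operatorname{End}(\omega)\text{-mod}$;*
2. *exact functors are injective objects of $\mathbf{Lex}(\mathcal M,\mathbf{Vec})$, and each is a summand of a direct sum of copies of $\omega$.*

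In (2), $\mathbf{Lex}(\mathcal M,\mathbf{Vec})$ is the category of comodules over the coalgebra $D$ dual to $\operatorname{End}(\omega)$, and $\omega$ corresponds to $D$. Exact functors correspond to coflat comodules, and over a field these are the injective ones.

## 3. Reconstruction in terms of right module monads

### 3.1. The module category of a lax right module monad

Let $\mathcal V$ be a monoidal category in which each $-\otimes V$ has a right adjoint $[V,-]$. Since $[V,[W,Y]]\cong[V\otimes W,Y]$, the rule $V\triangleright Y:=[V,Y]$ makes $\mathcal V^{\mathrm{op}}$ a left module category. We call it the *coregular* module category. The next lemma is Kock's correspondence between tensorial and cotensorial strengths [Ko2].

**Lemma 3.1.** *Lax right module monad structures on a monad $T$ on $\mathcal V$ correspond bijectively to lax module comonad structures on $T^{\mathrm{op}}$, viewed on the coregular module category. In particular, such a structure makes*
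$$\mathcal M_T:=\mathbf{EM}(T)^{\mathrm{op}}$$
*a left module category, in which $V\triangleright Y$ has underlying object $[V,Y]$.*

*Proof.* Taking mates under $-\otimes V\dashv[V,-]$ identifies transformations $T(-)\otimes V\to T(-\otimes V)$ with transformations $T[V,-]\to[V,T-]$. Read in $\mathcal V^{\mathrm{op}}$, the latter are maps $V\triangleright T^{\mathrm{op}}Y\to T^{\mathrm{op}}(V\triangleright Y)$. Mates respect pasting. Hence associativity, unitality, and compatibility with the unit and multiplication of $T$ hold on one side if and only if they hold on the other. The last claim is Proposition 2.1(2). ∎

**Remark 3.2.** A map $Y\to[V,Y']$ is a morphism of $T$-modules if and only if its adjunct $g\colon Y\otimes V\to Y'$ satisfies
$$g\circ(\nabla_Y\otimes V)=\nabla_{Y'}\circ Tg\circ t_{Y,V}.$$
These are the multilinear maps represented by the Linton coequalizers of [SZ, §§3.3–3.4]. Thus, in the right exact abelian setting of that paper, the lifted functors $[V,-]$ are right adjoint to the Linton action on $\mathbf{EM}(T)$. Taking mates, $\mathcal M_T\simeq\mathcal M_S$ as left module categories if and only if $\mathbf{EM}(T)\simeq\mathbf{EM}(S)$ as right module categories. By [SZ, Proposition 6.12], this holds if and only if $T$ and $S$ are Morita equivalent.

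### 3.2. The reconstruction theorem

**Theorem 3.3.** *Let $\mathcal V$ be as above and abelian, with a generating class $\mathcal G$. Let $\mathcal M$ be an abelian module category and $J\in\mathcal M$. Assume that there are objects $V\pitchfork J$ and $\lfloor M,J\rfloor$ with natural isomorphisms*
$$\mathcal M(M,V\pitchfork J)\cong\mathcal M(V\triangleright M,J)\cong\mathcal V(V,\lfloor M,J\rfloor).$$
*Assume further that $\mathcal M(V\triangleright-,J)$ is exact for $V\in\mathcal G$, and that $\lfloor M,J\rfloor\neq0$ for $M\ne0$. Then $T:=\lfloor-\pitchfork J,J\rfloor$ is a right exact lax right module monad, and $\mathcal M\simeq\mathcal M_T$ as module categories.*

*Proof.* The functor $U:=\lfloor-,J\rfloor\colon\mathcal M^{\mathrm{op}}\to\mathcal V$ has the left adjoint $-\pitchfork J$, so it is left exact. Let $M'\to M$ be a monomorphism in $\mathcal M$. For $V\in\mathcal G$, the map $\mathcal M(V\triangleright M,J)\to\mathcal M(V\triangleright M',J)$ is surjective. Thus every morphism $V\to UM'$ lifts to $UM$. As $\mathcal G$ generates, $UM\to UM'$ is an epimorphism.

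So $U$ is exact and reflects zero objects, and it is monadic by Theorem 2.2. Its monad $T$ is a composite of right exact functors.

The isomorphisms
$$\mathcal V(W,[V,UM])\cong\mathcal M((W\otimes V)\triangleright M,J)\cong\mathcal V(W,U(V\triangleright M))$$
make $U^{\mathrm{op}}\colon\mathcal M\to\mathcal V^{\mathrm{op}}$ a strong module functor to the coregular module category. Its coherence follows from that of $\mathcal M$ by the Yoneda lemma. Since $U^{\mathrm{op}}$ is a left adjoint, Proposition 2.1 makes $T^{\mathrm{op}}$ a lax module comonad, and the comparison equivalence $\mathcal M\to\mathbf{EM}(T^{\mathrm{op}})$ a strong module functor. Now apply Lemma 3.1. ∎

**Theorem 3.4.** *Let $\mathcal V$ be a monoidal category and $\mathcal M$ a module category. Assume either that both are Grothendieck, with $\otimes$ and $\triangleright$ cocontinuous in each variable, or that both are finite abelian, with $\otimes$ and $\triangleright$ right exact in each variable. If the objects of a generating set of $\mathcal V$ act by exact functors, then Theorem 3.3 applies to every injective cogenerator $J$ of $\mathcal M$.*

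*If all objects act by exact functors, then every epimorphism of $T$-modules splits in $\mathcal V$.*

*Proof.* In both cases an injective cogenerator exists, and the adjoint functor theorem provides the required right adjoints. If $V\triangleright-$ is exact, then so is $\mathcal M(V\triangleright-,J)$. For $M\neq0$ we have $\mathcal V(\mathbf 1,\lfloor M,J\rfloor)\cong\mathcal M(M,J)\neq0$. For the last claim, take $V=UM'$ in the preceding proof and lift the identity of $UM'$. ∎

**Remark 3.5.** Theorem 3.3 contains Theorem A whenever the actions involved have right adjoints. Suppose that a right module category $\mathcal N$ and $X\in\mathcal N$ satisfy the mirror image of Theorem A. Let $\mathcal V$ act on $\mathcal M=\mathcal N^{\mathrm{op}}$ by the right adjoints of the functors $-\triangleleft V$. Take $J=X$, and let $\mathcal G$ be the class of projectives. Then $\mathcal M(V\triangleright-,J)=\mathcal N(X\triangleleft V,-)$, and $T$ is the monad of Theorem A.

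### 3.3. The finite case

Let $\mathcal C$ be finite abelian with right exact tensor product. Call a right exact lax right module monad $T$ on $\mathcal C$ *split* if every epimorphism of $T$-modules splits in $\mathcal C$. This is automatic when $\mathcal C$ is semisimple.

**Theorem 3.6.** *The assignment $T\mapsto\mathcal M_T$ is a bijection from Morita classes of split monads to equivalence classes of finite module categories on which $\mathcal C$ acts by exact functors.*

*Proof.* The category $\mathbf{EM}(T)$ is finite abelian, and its forgetful functor is exact and conservative [SZ, §3.2]. The functor $[V,Y]$ preserves kernels in $Y$ and turns cokernels in $V$ into kernels. So the action on $\mathcal M_T$ is right exact in each variable. If $T$ is split, short exact sequences of $T$-modules split in $\mathcal C$ and are therefore preserved by $[V,-]$. The assignment is well defined and injective by Remark 3.2, and surjective by Theorem 3.4. ∎

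## 4. The locally finite case

In this section, $\mathcal C$ is an essentially small abelian monoidal category with right exact tensor product. We put $\mathcal V=\mathbf{Ind}(\mathcal C)=\mathbf{Lex}(\mathcal C^{\mathrm{op}},\mathbf{Vec})$.

### 4.1. Pseudocompact monads

Let $T$ be a finitary lax right module monad on $\mathcal V$. Write $\mathcal A_T$ for the full subcategory of its Kleisli category on the objects of $\mathcal C$, so that $\mathcal A_T(V,W)=\mathcal V(V,TW)$. The next lemma combines the usual correspondence between finitary monads and theories [NP] with [SZ, Corollary 3.8].

**Lemma 4.1.** *Up to isomorphism, giving $T$ is the same as giving*

- *a category $\mathcal A$ and an identity-on-objects functor $j\colon\mathcal C\to\mathcal A$ such that each $\mathcal A(j-,W)$ is left exact, and*
- *a right action of $\mathcal C$ on $\mathcal A$ making $j$ a strict module functor.*

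*The $T$-modules are the presheaves $Y$ on $\mathcal A$ with $Yj$ left exact, and $[U,Y]=Y(-\otimes U)$ for $U\in\mathcal C$.*

*Proof.* Given $\mathcal A$, restriction of presheaves along $j$ is monadic. Its monad is cocontinuous and sends the representable presheaf $W$ to $\mathcal A(j-,W)\in\mathcal V$. The subcategory $\mathcal V$ consists of filtered colimits of representables and is closed under filtered colimits. So the monad restricts to a finitary monad on $\mathcal V$, which has the stated modules and recovers $\mathcal A$. If $\mathcal A=\mathcal A_T$, this monad maps to $T$ by a morphism that is invertible on $\mathcal C$, and hence everywhere.

As $T$ and $\otimes$ are finitary, a lax structure amounts to its components $t_{W,U}$ for $W,U\in\mathcal C$. By the Yoneda lemma, these correspond to natural maps
$$\mathcal A(V,W)\to\mathcal A(V\otimes U,W\otimes U),\qquad\gamma\mapsto t_{W,U}\circ(\gamma\otimes U).$$
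Compatibility with the unit and multiplication of $T$ says that these maps are functors extending $-\otimes U$. The remaining axioms say that they form an action. The formula for $[U,Y]$ follows by adjunction. ∎

**Definition 4.2.** A *pseudocompact monad* is a finitary lax right module monad $T$ on $\mathcal V$ with a pseudocompact topology on each hom-space of $\mathcal A=\mathcal A_T$, such that composition is jointly continuous and the functors $-\otimes U$ are continuous.

A $T$-module $Y$ is *admissible* if each $\mathcal V(V,Y)$ with $V\in\mathcal C$ is finite-dimensional and $\mathcal A$ acts continuously on these discrete spaces.

Put $A=\mathcal A(\mathbf 1,\mathbf 1)$. We call $T$ *saturated* if:

- **(S1)** each $\mathrm{id}_V$ lies in the closure of the span of the composites $V\to\mathbf 1\to V$ in $\mathcal A$;
- **(S2)** $\mathcal A(\mathbf 1,j-)$ is right exact;
- **(S3)** for every $V$ and every open ideal $I\subseteq A$, the closure of $\mathcal A(\mathbf 1,V)I$ is open.

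Call a functor $F\colon\mathcal A\to\mathbf{vec}$ *continuous* if it is so on hom-spaces. Let $\mathbf{rep}(T)$ be the category of continuous $F$ such that $Fj$ is right exact. It is a module category under $U\triangleright F=F(-\otimes U)$. By Lemma 4.1, linear duality identifies it with the full module subcategory of $\mathbf{EM}(T)^{\mathrm{op}}$ on the admissible modules.

**Lemma 4.3.** *If* (S1) *holds, then $F\mapsto F(\mathbf 1)$ is a fully faithful functor from continuous functors to $A\text{-mod}$.*

*Proof.* Let $F,F'$ be continuous. For each $V$, the endomorphisms that both functors send to the identity form an open neighbourhood of $\mathrm{id}_V$. By (S1) it contains a finite sum $\sum_i\beta_i\alpha_i$, with $\alpha_i\colon V\to\mathbf 1$ and $\beta_i\colon\mathbf 1\to V$. A natural extension of an $A$-linear map $\psi\colon F(\mathbf 1)\to F'(\mathbf 1)$ must therefore be
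$$\psi_V=\sum_iF'(\beta_i)\,\psi\,F(\alpha_i).$$
This formula gives $\psi_{\mathbf 1}=\psi$. For $\gamma\colon V\to W$, with $\sum_l\beta'_l\alpha'_l$ the sum chosen for $W$, we have
$$\psi_WF(\gamma)=\sum_{i,l}F'(\beta'_l)\,\psi\,F(\alpha'_l\gamma\beta_i)F(\alpha_i)=\sum_{i,l}F'(\beta'_l\alpha'_l\gamma\beta_i)\,\psi\,F(\alpha_i)=F'(\gamma)\psi_V.$$
So the extension is natural. ∎

### 4.2. The classification

**Theorem 4.4.** *Let $\mathcal M$ be a locally finite module category on which $\mathcal C$ acts by exact functors, and let $\omega\colon\mathcal M\to\mathbf{vec}$ be exact and faithful. Put $\omega_V=\omega(V\triangleright-)$.*

1. *There is a saturated pseudocompact monad $T$ with $\mathcal A_T(V,W)=\operatorname{Nat}(\omega_V,\omega_W)$, and $M\mapsto\omega(-\triangleright M)$ is a module equivalence $\mathcal M\simeq\mathbf{rep}(T)$.*
2. *The monad $T$ is right exact. It is exact if $\mathcal M$ is biexact.*
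3. *The assignment $(\mathcal M,\omega)\mapsto T$ is a bijection from equivalence classes of such pairs to isomorphism classes of saturated pseudocompact monads.*

*Proof.* (1) Define $\mathcal A(V,W)=\operatorname{Nat}(\omega_V,\omega_W)$, with $j(g)=\omega(g\triangleright-)$ and $(\gamma\otimes U)_M=\gamma_{U\triangleright M}$. Since $\omega_V$ is right exact in $V$, each $\mathcal A(j-,W)$ is left exact. So Lemma 4.1 yields $T$.

The space $\mathcal A(V,W)$ is closed in $\prod_M\operatorname{Hom}(\omega_VM,\omega_WM)$, hence pseudocompact. The subspaces $\{\gamma:\gamma_M=0\}$ form a basis of neighbourhoods of zero. Composition and the functors $-\otimes U$ are visibly continuous.

By Theorem 2.4, the exact functor $\omega_V$ is a retract of a direct sum of copies of $\omega$. Let $\alpha_i$ and $\beta_i$ be the components of the section and the retraction. At a given $M$ only finitely many $\alpha_i$ are non-zero, so a finite sum $\sum\beta_i\alpha_i$ is the identity of $\omega_V(M)$. This proves (S1).

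The assignment $M\mapsto\omega(-\triangleright M)$ is a strong module functor $\mathcal M\to\mathbf{rep}(T)$. Its composite with evaluation at $\mathbf 1$ is the equivalence of Theorem 2.4. Evaluation is fully faithful by Lemma 4.3, so both functors are equivalences.

Next, the kernel of a pointwise epimorphism of exact functors is exact. It is then injective in $\mathbf{Lex}(\mathcal M,\mathbf{Vec})$, so the epimorphism splits. For an exact sequence $V'\to V\to V''\to0$, apply this first to $\omega_V\to\omega_{V''}$, and then to the map from $\omega_{V'}$ onto its kernel. We find that $\omega_{V'}\to\omega_V\to\omega_{V''}\to0$ is split exact. Hence every $\mathcal A(U,j-)$ is right exact, which includes (S2).

For (S3), choose $N\in\mathcal M$ with $\omega(N)\cong A/I$, and let $n$ be the class of $1$. The set of $\gamma\in\mathcal A(\mathbf 1,V)$ with $\gamma_N(n)=0$ is an open subspace. For such $\gamma$ and any $\alpha\colon V\to\mathbf 1$, we have $\alpha\gamma\in I$. By (S1), $\gamma$ is a limit of sums $\sum\beta_i(\alpha_i\gamma)\in\mathcal A(\mathbf 1,V)I$. So the closure of $\mathcal A(\mathbf 1,V)I$ contains an open subspace.

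(2) We have just seen that $\mathcal V(U,T-)=\mathcal A(U,j-)$ is right exact on $\mathcal C$ for each $U\in\mathcal C$. If $\mathcal M$ is biexact, then $\omega_V$ is left exact in $V$, so these functors are exact. Both properties pass to $T|_{\mathcal C}$, and then to $T$ by filtered colimits.

(3) Let $T$ be any saturated pseudocompact monad. For $N\in A\text{-mod}$, let $Y_N(V)$ be the space of continuous right $A$-linear maps $\mathcal A(\mathbf 1,V)\to N^*$. This defines a presheaf on $\mathcal A$ with $Y_N(\mathbf 1)=N^*$.

Choose an open ideal $I$ annihilating $N$. All maps in $Y_N(V)$ factor through $\mathcal A(\mathbf 1,V)/\overline{\mathcal A(\mathbf 1,V)I}$, which is finite-dimensional by (S3). The category $\mathcal A$ acts continuously on these quotients, and hence on $Y_N$. By (S2), and because continuous surjections are quotient maps, $Y_Nj$ is left exact. Thus the dual of $Y_N$ is an object of $\mathbf{rep}(T)$ with value $N$ at $\mathbf 1$.

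By Lemma 4.3, evaluation $\mathrm{ev}_{\mathbf 1}$ induces an equivalence $\mathbf{rep}(T)\simeq A\text{-mod}$, and every continuous functor lies in $\mathbf{rep}(T)$. So $\mathbf{rep}(T)$ is locally finite, with kernels and cokernels computed pointwise. The action $U\triangleright F=F(-\otimes U)$ is therefore exact in $F$ and right exact in $U$. Hence $(\mathbf{rep}(T),\mathrm{ev}_{\mathbf 1})$ is a pair of the required kind.

By (1), it remains to show that this pair gives back $T$. Consider the continuous maps
$$\Gamma\colon\mathcal A(V,W)\to\operatorname{Nat}(\mathrm{ev}_V,\mathrm{ev}_W),$$
which respect composition, $j$, and the action. For $V=W=\mathbf 1$ the map $\Gamma$ is bijective, since $A=\lim A/I$. If $\Gamma(\gamma)=0$, then $\alpha\gamma\beta=0$ for all $\alpha\colon W\to\mathbf 1$ and $\beta\colon\mathbf 1\to V$, so $\gamma=0$ by (S1).

Given $\delta\colon\mathrm{ev}_V\to\mathrm{ev}_W$ and $F\in\mathbf{rep}(T)$, choose sums as in Lemma 4.3. At $F$, the transformation $\delta$ agrees with
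$$\sum_{i,l}\Gamma(\beta'_l)\big(\Gamma(\alpha'_l)\,\delta\,\Gamma(\beta_i)\big)\Gamma(\alpha_i),$$
which lies in the image of $\Gamma$. The image is thus dense as well as closed, and $\Gamma$ is an isomorphism of pseudocompact spaces. ∎

### 4.3. The case of tensor categories

**Definition 4.5.** A *pseudocompact algebra* in $\mathcal V$ is an algebra object $E$ with a pseudocompact topology on $\mathcal V(V,E)$ for each $V\in\mathcal C$. We require that restriction along morphisms of $\mathcal C$ and the products $\mathcal V(V,E)\times\mathcal V(W,E)\to\mathcal V(V\otimes W,E)$ be continuous.

A right $E$-module $Y$ is *admissible* if the spaces $\mathcal V(V,Y)$ are finite-dimensional and the actions $\mathcal V(W,Y)\times\mathcal V(V,E)\to\mathcal V(W\otimes V,Y)$ are continuous.

For $G$-graded vector spaces, pseudocompact algebras are the duals of Turaev's $G$-coalgebras [Tu].

**Theorem 4.6.** *Let $\mathcal C$ be a multitensor category and $\mathcal M$ a locally finite biexact module category. There is a pseudocompact algebra $E$ in $\mathbf{Ind}(\mathcal C)$ such that $\mathcal M$ is equivalent, as a module category, to the admissible right $E$-modules with the action $V\triangleright Y=V\otimes Y$.*

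*Proof.* The rule $M\triangleleft V:=V^\vee\triangleright M$ makes $\mathcal M^{\mathrm{op}}$ a biexact right module category. The mirror image of Theorem 4.4 gives a finitary lax left module monad $T$ and an equivalence between $\mathcal M$ and the admissible $T$-modules. It matches $V^\vee\triangleright-$ with the right adjoint $V^\vee\otimes-$ of $V\otimes-$. Since $(-)^\vee$ is a monoidal anti-equivalence, this is an equivalence of left module categories.

By Proposition 2.1(4) and passage to filtered colimits, $T$ is strong. Hence $T\cong-\otimes E$ for an algebra $E$, and $T$-modules are right $E$-modules. Give $\mathcal V(V,E)=\mathcal A(V,\mathbf 1)$ its topology. The product of $a\colon V\to E$ and $b\colon W\to E$ is the Kleisli composite of $V\otimes b$ and $a$, so $E$ is pseudocompact.

We compare the two notions of admissibility. For $y\colon W\to Y$, the element $y\cdot a$ is the pullback of $y$ along the Kleisli morphism $W\otimes a$. Conversely, a Kleisli morphism $\gamma\colon V\to W\otimes E$ determines
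$$a=(\mathrm{ev}\otimes E)\circ({}^\vee W\otimes\gamma)\colon{}^\vee W\otimes V\to E,$$
which depends continuously on $\gamma$, and $\gamma^*y=(y\cdot a)\circ(\mathrm{coev}\otimes V)$. So the two notions agree. ∎

If $\mathcal C$ and $\mathcal M$ are finite, all the spaces $\mathcal A(V,W)$ are finite-dimensional. Then $E$ lies in $\mathcal C$, the topologies are discrete, and we recover the theorem of Etingof and Ostrik.

### 4.4. The case of bialgebras

Let $B$ be a bialgebra and $\mathcal C$ the category of finite-dimensional left $B$-comodules. By [SZ, Theorem 7.1], the assignment $H\mapsto H\,\square_B-$ is a monoidal equivalence from Hopf trimodules to left exact finitary lax left module endofunctors of $\mathcal V$. The mirror image of Theorem 4.4(1) and (2) therefore gives the following.

**Corollary 4.7.** *For every locally finite biexact right $\mathcal C$-module category $\mathcal M$, there is a Hopf trimodule algebra $H$, with a pseudocompact structure on the monad $H\,\square_B-$, such that $\mathcal M$ is equivalent to the opposite of the category of admissible $H$-modules.*

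*If $B$ is finite-dimensional and $\mathcal M$ is finite, then $H$ is finite-dimensional and the admissible modules are the finite-dimensional ones.*

Left module categories are treated in the same way using $B^{\mathrm{op}}$.

## 5. Left module monads and rigidity

### 5.1. Gluing along a lax module functor

Let $\mathcal V$ be an abelian monoidal category whose tensor product is *left* exact in each variable. Let $\Phi$ be a left exact lax module endofunctor of $\mathcal V$, with structure maps
$$\varphi_{V,W}\colon V\otimes\Phi W\to\Phi(V\otimes W).$$
We call $\Phi$ *monic* if all $\varphi_{V,W}$ are monomorphisms. We will use the associativity axiom
$$\varphi_{U\otimes V,W}=\varphi_{U,V\otimes W}\circ(U\otimes\varphi_{V,W}).\tag{5.1}$$

**Lemma 5.1.** *If $\Phi$ is not strong, then there is a monic left exact lax module endofunctor that is not strong. If $\mathcal V$ is an ind-completion and $\Phi$ is finitary, it can be chosen finitary.*

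*Proof.* We may assume that some $\varphi_{V,W}$ is not a monomorphism. Put $\Phi'(U)=\ker\varphi_{U,W}$. This functor is left exact, and finitary if $\Phi$ is. By (5.1), $U'\otimes\Phi'(U)$ is contained in $\Phi'(U'\otimes U)$, as subobjects of $U'\otimes U\otimes\Phi W$. These inclusions form a monic lax structure. It is not strong, since $\Phi'(\mathbf 1)=0$ and $\Phi'(V)\ne0$. ∎

Let $\mathcal V_\Phi$ be the comma category of triples $X=(X_0,X_1,f_X\colon X_1\to\Phi X_0)$. It is abelian, with kernels and cokernels computed componentwise. It is a module category under
$$V\triangleright X=\big(V\otimes X_0,\ V\otimes X_1,\ \varphi_{V,X_0}\circ(V\otimes f_X)\big),$$
and this action has the same exactness properties as $\otimes$. If $\mathcal V$ is finite with injective cogenerator $I$, then $\mathcal V_\Phi$ is finite with injective cogenerator $(I,\Phi I,\mathrm{id})\oplus(0,I,0)$.

**Lemma 5.2.** *Let $\Phi$ be monic and $X\in\mathcal V_\Phi$. Assume that*

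1. *every object of $\mathcal V_\Phi$ embeds in some $V\triangleright X$;*
2. *every object of $\mathcal V$ embeds in some $V$ for which $f_{V\triangleright X}$ is an epimorphism.*

*Then $\Phi$ is strong.*

*Proof.* For $V$ as in (2), the monomorphism $\varphi_{V,X_0}$ is an epimorphism, hence invertible. Every object is the kernel of a morphism between two such $V$. By left exactness, $\varphi_{U,X_0}$ is invertible for all $U$. By (5.1), so is every $\varphi_{U,V\otimes X_0}$.

Applying (1) to the triples $(W,0,0)$ shows that every $W$ is the kernel of a morphism between objects of the form $V\otimes X_0$. Left exactness now shows that $\varphi_{U,W}$ is invertible. ∎

### 5.2. Comonadicity forces duals

Let $\mathcal C$ be a multiring category. We treat two cases together:

- $\mathcal C$ is finite and $\mathcal V=\mathcal C$;
- $\mathcal V=\mathbf{Ind}(\mathcal C)$ and $\Phi$ is finitary.

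In the second case, the triples with $X_0,X_1\in\mathcal C$ form a locally finite biexact module category $\mathcal M$. They are compact in $\mathcal V_\Phi$, and every triple is a directed union of them. Hence $\mathcal V_\Phi\simeq\mathbf{Ind}(\mathcal M)$.

**Proposition 5.3.** *If $\Phi$ is monic and $\mathcal V_\Phi$ is comonadic over $\mathcal V$, then $\Phi$ is strong.*

*Proof.* Let $L\dashv-\triangleright X$ be comonadic. As $L$ is faithful, the unit embeds each triple $Z$ in $LZ\triangleright X$. By Lemma 5.2, it suffices to show that $f_Z$ is an epimorphism for every $Z=V\triangleright X$. Note that $L$ preserves objects of finite length. In the second case this holds because its right adjoint is finitary.

*Step 1.* Put $\iota c=(0,c,0)$ and $K=\ker f_X$. Since $\Phi$ is monic, $\ker f_{U\triangleright X}=U\otimes K$ for all $U$. Hence
$$\mathcal V(L\iota c,U)\cong\mathcal V_\Phi(\iota c,U\triangleright X)\cong\mathcal V(c,U\otimes K).$$
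We claim that for $c\in\mathcal C$ and an epimorphism $d\to L\iota c$, there is an epimorphism $r\colon c'\to c$ in $\mathcal C$ such that $L\iota r$ factors through $d$.

Indeed, $d\otimes K\to L\iota c\otimes K$ is an epimorphism. Pull it back along the unit $c\to L\iota c\otimes K$, and let $c'$ be a finite length subobject of the pullback that maps onto $c$. The adjunct of $c'\to d\otimes K$ is the required factorization.

*Step 2.* Let $c\subseteq\Phi Z_0$ have finite length. Choose $a\subseteq Z_0$ of finite length with $c\subseteq\Phi a$, and put $Y=(a,0,0)$. Each epimorphism $p\colon c'\to c$ in $\mathcal C$ defines a triple $E_p=(a,\,c',\,c'\to c\subseteq\Phi a)$ and an exact sequence
$$0\to Y\to E_p\to\iota c'\to0.$$
Let $N_p$ be the kernel of $LY\to LE_p$. Since $LY$ has finite length, we can choose $p$ so that $N_p$ has minimal length.

Let $r\colon c''\to c'$ be an epimorphism in $\mathcal C$. The morphism $E_{pr}\to E_p$ commutes with the inclusions of $Y$, so $N_{pr}\subseteq N_p$, and equality holds by minimality. As $L$ is right exact, we obtain a morphism of short exact sequences from the first row below to the second, which is the identity on the left:
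$$0\to LY/N_p\to LE_{pr}\to L\iota c''\to0,$$
$$0\to LY/N_p\to LE_{p}\to L\iota c'\to0.$$
The first sequence is therefore the pullback of the second along $L\iota r$. By Step 1 with $d=LE_p$, we may choose $r$ so that it splits.

*Step 3.* By Theorem 2.2(2), $LY\to LE_{pr}$ is a split monomorphism. By adjunction, every morphism $Y\to V\triangleright X=Z$ extends to $E_{pr}$. Apply this to the morphism given by the inclusion $a\subseteq Z_0$. The extension provides a map $c''\to Z_1$ whose composite with $f_Z$ is $c''\twoheadrightarrow c\subseteq\Phi Z_0$. So $c$ lies in the image of $f_Z$. Since $c$ was arbitrary, $f_Z$ is an epimorphism. ∎

**Theorem 5.4.** *Let $\mathcal C$ be a multiring category. Suppose that one of the following holds:*

1. *$\mathbf{Ind}(\mathcal M)$ is comonadic over $\mathbf{Ind}(\mathcal C)$ for every locally finite biexact module category $\mathcal M$;*
2. *$\mathcal C$ is finite, and every finite biexact module category is comonadic over $\mathcal C$.*

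*Then every object of $\mathcal C$ has a left dual.*

*Proof.* By Lemma 5.1 and Proposition 5.3, every left exact lax module endofunctor of $\mathcal V$ is strong, provided in case (1) that it is finitary. For $W\in\mathcal C$, the right adjoint $[W,-]$ is such a functor; it is finitary in case (1) because $-\otimes W$ preserves compact objects. By Proposition 2.1(3), $W$ has a left dual in $\mathcal V$. In case (1), the functor $\mathcal V({}^\vee W,-)\cong\mathcal V(\mathbf 1,W\otimes-)$ is finitary, so this dual lies in $\mathcal C$. ∎

The next fact is known, compare [EGNO, §4.2]. We include the short proof.

**Lemma 5.5.** *A finite multiring category with left duals is rigid.*

*Proof.* For $P$ projective, $\mathcal C(P\otimes V,-)\cong\mathcal C(P,-\otimes{}^\vee V)$ is exact. So $P\otimes-$ sends short exact sequences to split ones. The isomorphism $\mathcal C({}^\vee W,-)\cong\mathcal C(\mathbf 1,W\otimes-)$ then shows that ${}^\vee P$ is projective. It also shows that ${}^\vee(-)$ turns kernels into cokernels.

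Being fully faithful, ${}^\vee(-)$ permutes the finitely many classes of indecomposable projectives. Using projective presentations, every object is thus of the form ${}^\vee W$, and so has a right dual. ∎

**Theorem 5.6.** *The four conditions of Theorem 4 are equivalent. They are also equivalent to the duals of conditions (2)–(4), formulated with coalgebras, injectives and comonads.*

*Proof.* The implication (1)⇒(2) is [DSPS, Theorem 2.24]. For (2)⇒(3), the algebra itself is a $\mathcal C$-projective $\mathcal C$-generator of its module category. The implication (3)⇒(4) is Theorem A.

Assume (4). Taking opposites, every finite biexact module category over the finite multiring category $\mathcal C^{\mathrm{op}}$ is comonadic. By Theorem 5.4 and Lemma 5.5, $\mathcal C^{\mathrm{op}}$ is rigid, and hence so is $\mathcal C$. The dual statements follow by replacing $\mathcal C$ with $\mathcal C^{\mathrm{op}}$. ∎

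**Corollary 5.7.** *Let $\mathcal C$ be the category of finite-dimensional comodules over a bialgebra $B$. Condition (1) of Theorem 5.4 holds if and only if $B$ is a finite-dimensional Hopf algebra.*

*Proof.* Assume the condition, and let $\mathcal C$ act on $\mathcal M=\mathbf{vec}$ through the fiber functor. The corresponding vector space $X$ is non-zero, and $L\Bbbk$ is finite-dimensional. Since
$$B\otimes X\cong\operatorname{Hom}^B(L\Bbbk,B)\cong(L\Bbbk)^*,$$
$B$ is finite-dimensional. By Theorem 5.4 and Lemma 5.5, $\mathcal C$ is rigid, so $B$ is Hopf.

Conversely, let $\mathcal C$ be a finite tensor category. Write $\mathbf{Ind}(\mathcal M)$ as comodules over a coalgebra, and let $X$ be that coalgebra. For $M\in\mathcal M$, the functor $\operatorname{Hom}(M,-\triangleright X)\cong\operatorname{Hom}({}^\vee(-)\triangleright M,X)$ on $\mathcal C$ is left exact with finite-dimensional values, hence representable. Extending by filtered colimits gives a left adjoint to $-\triangleright X$.

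Objects of $\mathcal C$ act with exact left adjoints, and injectives of $\mathbf{Ind}(\mathcal C)$ are direct sums of objects of $\mathcal C$. So $I\triangleright X$ is injective for $I$ injective. Embedding $\mathbf 1$ into an injective shows that such objects cogenerate. The dual of Theorem A now applies. ∎

### 5.3. Right exact tensor products

Let $\mathcal C$ be finite abelian with right exact tensor product. Following [DS], it is *pre-multitensor* if its projective objects have left and right duals. An object $M$ of a module category is *$\mathcal C$-projective* if it satisfies condition (2) of Theorem A.

**Theorem 5.8.** *The following are equivalent:*

1. *$\mathcal C$ is pre-multitensor;*
2. *in every finite left or right module category, all projective objects are $\mathcal C$-projective;*
3. *$P\otimes-$ and $-\otimes P$ are exact for all projective $P$, and every finite left or right module category has a $\mathcal C$-projective $\mathcal C$-generator.*

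*Proof.* The implication (1)⇒(2) is in [DS]: the functor $P\triangleright-$ has the exact right adjoint $P^\vee\triangleright-$.

Assume (2). In the coregular module category, it says that $[P,I]$ is injective for $P$ projective and $I$ injective. So $-\otimes P$ is exact, and symmetrically so is $P\otimes-$. A projective generator $Q$ of a module category is a summand of $P\triangleright Q$ for any epimorphism $P\to\mathbf 1$ with $P$ projective. It is therefore a $\mathcal C$-projective $\mathcal C$-generator, which proves (3).

Assume (3), and put $\mathcal V=\mathcal C^{\mathrm{op}}$, whose tensor product is left exact. Let $\Phi$ be monic. The opposite of $\mathcal V_\Phi$ is a finite $\mathcal C$-module category. So there is $X\in\mathcal V_\Phi$ such that $I\triangleright X$ is injective for all injective $I$, and every object embeds in one of these.

An injective triple $Z$ embeds in $(Z_0,\Phi Z_0,\mathrm{id})\oplus(0,Z_1,0)$ and is a retract of it, so $f_Z$ is an epimorphism. By Lemmas 5.2 and 5.1, all left exact lax module endofunctors of $\mathcal V$ are strong. For $P$ projective in $\mathcal C$, the exact functor $-\otimes P$ on $\mathcal V$ has a right adjoint, which is thus strong. Hence $P$ has a dual on one side. The mirror argument gives the other. ∎

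## 6. Examples

Let $R=\Bbbk[x]/(x^2)$. In the first two examples, $\mathcal C$ is the category of vector spaces graded by the monoid $\{e,s\}$, where $e$ is the identity and $s^2=s$. This is the category used in [SZ, §7.5]. Its simple objects are $\delta_e=\mathbf 1$ and $\delta_s$.

**Example 6.1.** Let $\mathcal M=R\text{-mod}$, and let $\delta_s\triangleright M$ be the vector space $M$ with $x$ acting by zero. This action is biexact.

Since $\mathcal C$ is semisimple, a monadic $\lfloor X,-\rfloor$ would be exact, so $\delta_s\triangleright X$ would be projective. This forces $X=0$. Thus $\mathcal M$ is not monadic, and dually it is not comonadic.

Theorem 4.4 does apply. With $\omega$ the forgetful functor, $\mathcal A(\delta_a,\delta_b)=R$ for all $a,b\in\{e,s\}$. Composition is multiplication, and $-\otimes\delta_s$ is the map $R\to R$ sending $x$ to $0$.

**Example 6.2.** Let $\mathcal M=R\text{-mod}$ with $\delta_s\triangleright M=M/xM$. This action is right exact but not exact. Over a semisimple category, $[V,-]$ and every monad $T$ are exact, so the action on any $\mathcal M_T$ is by exact functors. Hence $\mathcal M$ is not of this form, and the exactness assumption in Theorem 1 cannot be deleted. By the argument of Example 6.1, $\mathcal M$ is not monadic either.

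**Example 6.3.** Let $\mathbb Z$-graded vector spaces act, through the fiber functor, on the category $\mathcal M$ of finite-dimensional nilpotent $\Bbbk[x]$-modules. The category $\mathbf{Ind}(\mathcal M)$ has no non-zero projectives, so it is not monadic. It is not comonadic, because for $X\neq0$ the finite-dimensional object $L\Bbbk$ would be non-zero in every degree.

In particular, no algebra or coalgebra in $\mathbf{Ind}(\mathcal C)$ reconstructs $\mathbf{Ind}(\mathcal M)$. Theorem 4.6 gives the pseudocompact algebra $\Bbbk[[x]][t^{\pm1}]$, with $x$ in degree $0$ and $t$ in degree $1$.

**Example 6.4.** Monadicity cannot be added to the list in Theorem 5.8 as a condition on its own. Let $\mathcal C$ consist of the finite-dimensional $\mathbb Z/2$-graded $R$-modules $V_0\oplus V_1$ with $xV_1=0$, under $\otimes_R$. Write $\Bbbk_0$ and $\Bbbk_1$ for the simple objects. Then $\Bbbk_1$ is projective and $\Bbbk_1\otimes-$ is not exact, so $\mathcal C$ is not pre-multitensor. Nevertheless, every finite module category $\mathcal M$ is monadic.

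To see this, let $X$ be a projective generator and $G=\lfloor X,-\rfloor$. Then $G_0=\mathcal M(X,-)$ and $G_1=\mathcal M(\Bbbk_1\triangleright X,-)$. On the subcategory of objects annihilated by $x$, the functor $\Bbbk_1\triangleright-$ is an autoequivalence and $\Bbbk_0\triangleright X$ is a projective generator. So $\Bbbk_1\triangleright X$ is a summand of a power of $\Bbbk_0\triangleright X$. Consequently $G_1$ is a retract of a power of $\operatorname{Hom}_R(\Bbbk,G_0-)$.

The exact functor $G_0$ sends the coequalizer of a $G$-split pair to a split coequalizer of $R$-modules. This coequalizer is therefore also preserved by $G_1$. As $G$ is conservative, Beck's theorem shows that it is monadic.
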